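\documentclass[reqno]{article}
\usepackage{hyperref}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\N{\mathbb{N}}
\def\L{\mathscr{L}}
\def\M{\mathscr{M}}
\def\K{\mathscr{K}}
\def\LPA{\L_{\mathrm{PA}}}
\def\dom{\mathrm{dom}}
\def\ord{\mathrm{ord}}
\def\rk{\mathrm{rk}}
\def\tp{\mathrm{tp}}
\def\id{\mathrm{id}}
\def\Lev{\mathrm{Lev}}
\def\Tr{\mathrm{Tr}}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{Case #1:}}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1:}}

\begin{document}

\title{Second-order knowing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
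We study machines that reason about their own knowledge in second-order arithmetic, with impredicative comprehension for all properties, including those defined in terms of that knowledge. We show that a truthful machine of this kind can know that it is truthful and that it is a machine, each as a single sentence quantifying over all properties. This extends Carlson's solution of Reinhardt's conjecture to full second-order epistemic arithmetic, and to epistemic arithmetic with a type-free truth predicate.
\end{abstract}

\section{Introduction}

This paper concerns how much an idealized reasoner can know about itself if it is both truthful and mechanical. We write $K\phi$ for ``I know $\phi$''.

Lucas \cite{lucas} and Penrose \cite{penrose} argued from the incompleteness theorems that the mind is not a machine. Working in Shapiro's Epistemic Arithmetic \cite{shapiro}, Reinhardt \cite{reinhardt85,reinhardt86} isolated a correct core of such arguments: a reasoner who knows its own truthfulness cannot know, of any particular program, that it enumerates what the reasoner knows. He conjectured that the reasoner can still know that \emph{some} program does so, in the sense of knowing each instance of
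\begin{equation}\label{smt}
\exists e\forall n(K\phi\leftrightarrow n\in W_e).
\end{equation}
This is the Strong Mechanistic Thesis, and Carlson \cite{carlson2000} proved it consistent. Alexander gave an elementary proof of a weaker statement \cite{fast}, showed that a machine can know its exact code if it gives up knowing its truthfulness \cite{code}, and extended both kinds of self-knowledge to families of theories that refer to one another \cite{srt}.

These results are about first-order languages, and the proofs of the Strong Mechanistic Thesis rely on that. They label the occurrences of $K$ in a formula with ordinals, outer occurrences getting larger labels. This analysis breaks down for a reasoner who can speak of all \emph{properties}, since an atomic formula $X(n)$ may then stand for any formula at all, even one that quantifies over $X$ inside $K$. Yet such a reasoner is the natural last resort of the anti-mechanist. G\"odel expected that a better treatment of intensional notions would yield a proof that the mind is not a machine, and Penrose's later argument calls for more self-reference than Epistemic Arithmetic provides (see \cite{koellner1,koellner2}). So does Reinhardt's conjecture survive when the reasoner can form properties impredicatively from its own knowledge?

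We show that it does. There are three findings.
\begin{enumerate}
\item (Theorem \ref{main}) There is a truthful machine that knows the comprehension schema
\[\exists X\,K\forall n(X(n)\leftrightarrow\phi)\]
for \emph{all} second-order formulas $\phi$, including those containing $K$, and knows the sentences
\[
\forall X\forall n(KX(n)\rightarrow X(n))
\qquad\mbox{and}\qquad
\forall X\exists e\forall n(KX(n)\leftrightarrow n\in W_e).
\]
It can also be made to know any given r.e.\ set of true sentences of second-order arithmetic.
\item (Corollary \ref{truth}) This machine can define a type-free truth predicate for the first-order language containing $K$ and that predicate. It knows, as single sentences, that everything it knows in this sense is true and that this knowledge is r.e.
\item (Theorem \ref{interpretation}) The reason is a form of the axiom of reducibility that comes for free. Ramify the properties by order, but count every formula $K\phi$ as having order $0$. The modal logic S4 then suffices to interpret unramified comprehension.
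\end{enumerate}
By 1, no argument that can be carried out in second-order epistemic arithmetic from true mathematical premises refutes mechanism, or even shows that mechanism is unknowable. As far as we know, no consistency proof for the Strong Mechanistic Thesis with impredicative intensional comprehension has been given before.

The idea of labelling $K$ and then collapsing the labels is Carlson's. Our Section \ref{scaffoldsect} is inspired by his use of elementary substructures of the ordinals \cite{carlson1999,carlson2001}, and our labelling by depth follows the stratifiers of \cite{fast,srt}. We use no theorem from these papers. In particular we avoid the ordinal calculations of \cite{carlson1999}, by building a free structure and mapping it into the ordinals. Our comprehension schema is of the kind used in the intensional systems of Myhill \cite{myhill} and \v{S}\v{c}edrov \cite{scedrov}. Ramification and reducibility go back to Russell, and lowering a definition by reflection goes back to G\"odel's work on $L$. Our metatheory is ZFC.

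\section{Preliminaries}

\begin{definition}\label{conventions}
(Conventions)
\begin{enumerate}
\item $\LPA$ is the language of arithmetic with a function symbol for each primitive recursive definition. The numeral for $m$ is $\overline m$, and $n\in W_e$ is the usual formula for membership in the $e$th r.e.\ set.
\item Our languages extend $\LPA$ by further sorts of variables and a unary connective $K$. The only terms of the further sorts are variables. The other primitive logical symbols are $\neg,\rightarrow,\exists$, and $\rightarrow$ associates to the right.
\item We identify formulas that differ only by renaming bound variables, or by replacing closed terms with the numerals for their values. We write $\phi(v|t)$ for the result of substituting $t$ for $v$, avoiding capture.
\item A \emph{$K$-formula} is one of the form $K\phi$. The \emph{depth} of a formula is the greatest number of nested occurrences of $K$ in it.
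\end{enumerate}
\end{definition}

\begin{definition}\label{logic}
(Epistemic Logic) All our theories include the following axioms.
\begin{enumerate}
\item[(L1)] Propositional tautologies.
\item[(L2)] $\phi(v|t)\rightarrow\exists v\phi$, where $t$ has the same sort as $v$.
\item[(L3)] $t=t$ and $s=t\rightarrow\phi(n|s)\rightarrow\phi(n|t)$, for number terms $s,t$.
\item[(L4)] $K(\phi\rightarrow\psi)\rightarrow K\phi\rightarrow K\psi$, \quad $K\phi\rightarrow\phi$, \quad $K\phi\rightarrow KK\phi$.
\end{enumerate}
The rules are modus ponens, the \emph{$\exists$-rule} (from $\phi\rightarrow\psi$ infer $\exists v\phi\rightarrow\psi$, if $v$ is not free in $\psi$), and \emph{necessitation} (from $\phi$ infer $K\phi$). The rules apply to all axioms of a theory, so whatever it proves, it proves to be known.
\end{definition}

By (L4) and necessitation we have the following derived rule. It is the only way in which we introduce $K$ while arguing under temporary assumptions.
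\begin{quote}
(Stability) If $\chi$ is a conjunction of $K$-formulas and $\chi\rightarrow\phi$ is a theorem, then so is $\chi\rightarrow K\phi$.
\end{quote}

\begin{definition}\label{Tdef}
The language $\L_2$ extends $\LPA$ by $K$ and by \emph{property variables} $X,Y,\ldots$, with atomic formulas $X(t)$. Throughout the paper, $\Gamma$ is an arbitrary r.e.\ set of $K$-free $\L_2$-sentences that are true when the property variables range over all subsets of $\N$. We assume that $\Gamma$ includes the second-order Peano axioms and the defining equations of the function symbols. The $\L_2$-theory $T$ has the following axioms.
\begin{enumerate}
\item The sentences in $\Gamma$.
\item (Comprehension) $\exists X\,K\forall n(X(n)\leftrightarrow\phi)$, for every $\L_2$-formula $\phi$ in which $X$ is not free.
\item (Mechanicalness) $\forall X\exists e\forall n(KX(n)\leftrightarrow n\in W_e)$.
\end{enumerate}
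\end{definition}

For example, $\Gamma$ may consist of all sentences of second-order arithmetic provable in ZFC, provided these are true.

\begin{lemma}\label{substitution}
Let $T^-$ be $T$ with (L2), for property variables, restricted to the form $\phi\rightarrow\exists X\phi$. Suppose $X$ is not free in $\psi(n)$, and let $\phi(X|\psi)$ result from replacing each $X(t)$ in $\phi$ by $\psi(t)$. Then $T^-\vdash\phi(X|\psi)\rightarrow\exists X\phi$. Hence $T^-$ and $T$ have the same theorems, and these are closed under substitution of formulas for property variables.
\end{lemma}

\begin{proof}
Let $E$ be $K\forall n(X(n)\leftrightarrow\psi)$. By induction on $\phi$, $T^-\vdash E\rightarrow(\phi\leftrightarrow\phi(X|\psi))$. At a quantifier, take the bound variable not to be free in $E$, and at $K$, use Stability. Thus $T^-\vdash E\rightarrow\phi(X|\psi)\rightarrow\exists X\phi$. Now apply the $\exists$-rule and Comprehension.
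\end{proof}

In particular $T$ proves induction and \eqref{smt} for all $\L_2$-formulas, so it contains Epistemic Arithmetic with the Strong Mechanistic Thesis.

\begin{definition}
An \emph{$\omega$-structure} $\M$ consists of a nonempty set $D$ of property constants, a set $X^\M\subseteq\N$ for each $X\in D$, and a set $\K$ of $\L_2$-sentences with constants from $D$. In $\M$, number quantifiers range over the numerals, property quantifiers range over $D$, $X(\overline m)$ holds if and only if $m\in X^\M$, and
\[\mbox{$\M\models K\phi$ if and only if $\phi\in\K$.}\]
We write $\M\models T$ if $\M$ satisfies every sentence obtained from a theorem of $T$ by substituting numerals and constants for its free variables. We call $\M$ a \emph{machine} if, for each finite $D_0\subseteq D$, the sentences in $\K$ with constants from $D_0$ form an r.e.\ set.
\end{definition}

Note that two properties may have the same extension while different things are known about them.

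\section{Ramification}

We will reach $T$ through an auxiliary theory $R$. The next subsection is informal, and nothing later depends on it.

\subsection{Motivation for Ramification}

Suppose we label each $K$ and each property quantifier with an element of a well-founded order, and let a quantifier range over the formulas whose labels are below its own. Comprehension then asks for a property equivalent to $\phi$, although $\phi$ itself has labels that are too large. The remedy is to use a copy of $\phi$ with smaller labels, which resemble the original ones so closely that the copy is equivalent to $\phi$.

How close must the resemblance be? The truth of a $K$-formula will be a matter of derivability. A fixed degree of resemblance preserves this, however complicated the formula inside $K$ may be. On the other hand, the truth of $X(n)$ depends on the formula that $X$ stands for, and no fixed degree of resemblance can handle all such formulas. We therefore ramify, but count only the complexity \emph{outside} $K$.

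To remove the ramification, we will represent a property by a set $x$ together with a description $\theta$ of $x$. To know something about the property is to know that it holds of every set fitting the description. A description of high order can be replaced by the conjunction of all its known consequences of order $k$. This conjunction mentions $\theta$ only inside $K$, so its order is just $k+1$.

\subsection{The Ramified Theory}

\begin{definition}
The language $\L_R$ extends $\LPA$ by $K$ and the following variables.
\begin{enumerate}
\item \emph{Set variables} $x,y,\ldots$, with atomic formulas $t\in x$.
\item \emph{Class variables} $\Theta,\Xi,\Lambda,\ldots$, with one sort for each \emph{order} $k\geq0$ and \emph{arity} $l\geq0$, and atomic formulas $\Theta(x_1,\ldots,x_l)$.
\end{enumerate}
We allow $K\phi$ as a formula only when $\phi$ has no free set variables, and Definition \ref{logic} is understood subject to this restriction. For any $\phi$, we write $\Box\phi$ for $K\forall\bar x\phi$, where $\bar x$ lists the free set variables of $\phi$ in order of first occurrence.

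The \emph{order} $\ord(\phi)$ of a formula is $0$ for $s=t$, for $t\in x$, and for every $K$-formula. The order of $\Theta(\bar x)$ is that of $\Theta$. Negation, number quantifiers and set quantifiers do not change the order, $\rightarrow$ takes the maximum, and $\ord(\exists\Theta\phi)=\max(\ord(\phi),k+1)$ when $\Theta$ has order $k$.
\end{definition}

\begin{definition}
For a $K$-free $\L_2$-formula $\phi$, let $\phi^\circ$ result from reading its property variables as set variables. The $\L_R$-theory $R$ has the following axioms.
\begin{enumerate}
\item $\phi^\circ$, for $\phi\in\Gamma$.
\item (Set Comprehension) $\exists x\forall n(n\in x\leftrightarrow\phi)$, if $x$ is not free in $\phi$.
\item (Class Comprehension) $\exists\Theta\,K\forall\bar x(\Theta(\bar x)\leftrightarrow\phi)$, if $\ord(\phi)$ is at most the order of $\Theta$, $\Theta$ is not free in $\phi$, and $\bar x$ is a list of distinct variables including the free set variables of $\phi$.
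\item The schema \eqref{smt}, where $e$ is not free in $\phi$.
\end{enumerate}
\end{definition}

Since $K$-formulas have no free set variables, (L4), necessitation and Stability all hold in $R$ with $\Box$ in place of $K$. We use this without comment.

\section{Scaffolds}\label{scaffoldsect}

Our labels must be well founded, so that we can do induction. They must also be r.e., so that knowledge is mechanical, and highly symmetric, so that we can copy formulas. We will show that the ordinals have the required symmetry, and then discard everything about them that is not forced by it.

\begin{definition}\label{scaffolddef}
Consider binary relations $\prec,\lhd$ on $\N$ and sets $F_\xi$ ($\xi<\omega^2$) of finite partial injections from $\N$ to $\N$. In this context we call natural numbers \emph{levels}, and write $C\prec\beta$ if $\gamma\prec\beta$ for all $\gamma\in C$. A \emph{fact} is a statement of the form $\alpha\prec\beta$, $\alpha\lhd\beta$, or $p\in F_\xi$. An injection $g$ defined on the levels involved \emph{carries} these to $g(\alpha)\prec g(\beta)$, $g(\alpha)\lhd g(\beta)$, and $gpg^{-1}\in F_\xi$, respectively. We have a \emph{scaffold} if the set of true facts is r.e.\ and the following hold, where $C$ ranges over finite sets of levels.
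\begin{enumerate}
\item[(S1)] $\prec$ is transitive and well founded.
\item[(S2)] If $f\in F_\xi$, then $f$ preserves $\prec$, $f^{-1}$ and all restrictions of $f$ are in $F_\xi$, and $f\in F_\eta$ for all $\eta<\xi$.
\item[(S3)] If $f\in F_\xi$, $\eta<\xi$ and $C\prec\beta\in\dom(f)$, then $f$ has an extension $g\in F_\eta$ with $C\subseteq\dom(g)$.
\item[(S4)] Suppose $f\in F_0$, $C\prec\beta\in\dom(f)$, and $\Delta$ is a finite set of true facts about members of $C$. Then there is an injection $g$ on $C$ that agrees with $f$ on $C\cap\dom(f)$, satisfies $g[C]\prec f(\beta)$, and carries $\Delta$ to true facts.
\item[(S5)] If $\alpha\lhd\beta$, then $\alpha\prec\beta$, and $\id_C\cup\{(\alpha,\beta)\}\in F_\xi$ for all $C\prec\alpha$ and all $\xi$.
\item[(S6)] $2i\lhd 2j$ whenever $i<j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{scaffold}
There is a scaffold.
\end{theorem}

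\begin{proof}
We first define types $\tp_\xi(\bar a)$, for $\xi<\omega^2$ and finite tuples $\bar a$ of ordinals. Write $\bar a\sim_\xi\bar b$ if $\tp_\xi(\bar a)=\tp_\xi(\bar b)$. Write $a\lhd^*b$ if $a<b$ and $\bar ca\sim_\xi\bar cb$ for all $\xi$ and all tuples $\bar c$ below $a$. A \emph{condition} is a finite conjunction of formulas of the forms $u<v$, $u\lhd^*v$, and $\bar u\sim_\xi\bar v$.
\begin{itemize}
\item $\tp_0(\bar a)$ records the length of $\bar a$ and which inequalities $a_j<a_i$ hold. For each $i$, it also records which conditions in the variables $u_j$ (for $a_j<a_i$) and $w_0,w_1,\ldots$ can be satisfied by assigning $a_j$ to $u_j$ and ordinals below $a_i$ to the $w$'s.
\item For $\xi>0$, $\tp_\xi(\bar a)$ consists of $\tp_0(\bar a)$ and the set of pairs $(\eta,\tp_\eta(\bar a\bar c))$, where $\eta<\xi$ and $\bar c$ is a finite, possibly empty, tuple of ordinals below $\max\bar a$.
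\end{itemize}
This is a recursion on $\max\bar a$ and then on $\xi$, because conditions are evaluated only on ordinals below $\max\bar a$. Taking $\bar c$ empty shows that $\sim_\xi$ refines $\sim_\eta$ for $\eta<\xi$. By induction on $\xi$, the relation $\bar a\sim_\xi\bar b$ is preserved by permuting, repeating or deleting corresponding entries. (For deletion, note that matching tuples $\bar a\bar c$ and $\bar b\bar d$ have the same order type.)

\claim1 There is an infinite sequence of ordinals with $a_i\lhd^*a_j$ whenever $i<j$.

\medskip
By induction there are at most $\beth_{\xi+1}$ values of $\tp_\xi$. Let $\kappa=(\beth_{\omega^2})^+$. We construct closed unbounded sets $E_\xi\subseteq\kappa$ such that, for each $\bar c$, the type $\tp_\xi(\bar ca)$ is the same for all $a\in E_\xi$ above $\bar c$.

Let $E=\bigcap_{\eta<\xi}E_\eta$ (so $E=\kappa$ if $\xi=0$). Fix $\bar c$, and let $a$ range over the members of $E$ above $\bar c$. If $\xi=0$, the only part of $\tp_\xi(\bar ca)$ that depends on $a$ is the set of conditions satisfiable below $a$, and this increases with $a$. If $\xi>0$, then $\tp_0(\bar ca)$ is constant, and for $\eta<\xi$ each $\tp_\eta(\bar ca\bar d)$ is independent of $a$ once $a$ is above $\bar d$. So the set of pairs in $\tp_\xi(\bar ca)$ increases with $a$. In either case we have an increasing family of subsets of a set of size less than $\kappa$, and it is constant beyond some $b(\bar c)<\kappa$. Let $E_\xi$ be the set of $a\in E$ such that $b(\bar c)<a$ for all $\bar c$ below $a$.

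Any increasing sequence from $\bigcap_{\xi<\omega^2}E_\xi$ now proves Claim 1.

\medskip
Next we enumerate the facts that will be true in the scaffold. Apart from well-foundedness, each instance of (S1)--(S6) says that if finitely many given facts are true, then so are finitely many others. In (S3) and (S4), the latter may involve additional levels, namely the values of $g$ on $C\setminus\dom(f)$. Go through the instances effectively, visiting each infinitely often. When the hypotheses of an instance have been enumerated, enumerate its conclusions, using distinct odd numbers not yet used for the additional levels.

\claim2 There is a map $h$ from levels to ordinals under which every enumerated fact holds. Here $\prec$ is read as $<$, $\lhd$ is read as $\lhd^*$, and $p\in F_\xi$ is read as
\[(h(\gamma))_{\gamma\in\dom(p)}\sim_\xi(h(p(\gamma)))_{\gamma\in\dom(p)}.\]

Put $h(2i)=a_i$, which takes care of (S6), and define $h$ on odd numbers as they are used. Transitivity, (S2) and (S5) preserve correctness under $h$, by the definition of $\lhd^*$ and the remarks preceding Claim 1. For (S3), the definition of $\tp_\xi$ supplies ordinals for the new levels. For (S4), read $\Delta$ as a condition, with $u$-variables for $C\cap\dom(f)$ and $w$-variables for the rest of $C$. It is satisfied below $h(\beta)$, so the definition of $\tp_0$ supplies ordinals below $h(f(\beta))$ for the new levels. This proves Claim 2. We do not need $h$ to be injective.

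\medskip
The enumeration makes no reference to $h$, so the set of facts is r.e. The maps it puts into the sets $F_\xi$ are injective, because new levels are always fresh and, in (S5), $h$ shows that $\alpha,\beta\notin C$. Finally, $h$ shows that $\prec$ is well founded. The remaining requirements hold by construction.
\end{proof}

We fix a scaffold for the rest of the paper. A \emph{chain} is a finite or infinite sequence $\bar\alpha=(\alpha_0,\alpha_1,\ldots)$ of levels with $\alpha_i\lhd\alpha_j$ whenever $i<j$.

\section{Stratification}

In this section we show that $R$ is sound.

\begin{definition}
A \emph{stratified formula} is an $\L_R$-formula with a level attached to each occurrence of $K$ and to each class quantifier, written $K^\alpha$ and $\exists^\alpha\Theta$.
\begin{enumerate}
\item $\Lev(\phi)$ is the set of levels in $\phi$. If $\Lev(\phi)\subseteq\dom(f)$, then $f(\phi)$ results from applying $f$ to all of them.
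\item $\phi$ is \emph{closed} if it has no free number or class variables. It may have free set variables.
\item Let $\Theta$ have order $k$ and arity $l$. A \emph{$\gamma$-term} for $\Theta$ is a closed stratified formula $\psi(x_1,\ldots,x_l)$ of order at most $k$, with all its free variables displayed, such that $\Lev(\psi)\prec\gamma$. We write $\phi(\Theta|\psi)$ for the result of replacing each $\Theta(\bar y)$ by $\psi(\bar y)$.
\item The \emph{rank} $\rk(\phi)<\omega^2$ is $0$ for $s=t$, $t\in x$ and $K^\alpha\psi$. If $\Theta$ has order $k$, then
\[\rk(\Theta(\bar x))=\omega\cdot(k+1),\qquad \rk(\exists^\gamma\Theta\phi)=\max(\omega\cdot(k+1),\rk(\phi))+1.\]
In all other cases the rank is one more than the greatest rank of an immediate subformula.
\end{enumerate}
\end{definition}

In a closed formula of order at most $k$, every class variable occurring outside $K$ has order less than $k$. So such a formula has rank less than $\omega\cdot(k+1)$. It follows that substituting a term for a class variable increases neither order nor rank, and that
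\begin{equation}\label{rankdrop}
\rk(\phi(\Theta|\psi))<\rk(\exists^\gamma\Theta\phi).
\end{equation}

\begin{definition}
Let $\bar\alpha$ be a chain, and $\phi$ an $\L_R$-formula whose depth is less than the length of $\bar\alpha$. Attach $\alpha_0$ to every class quantifier of $\phi$, and attach $\alpha_j$ to the initial $K$ of every subformula $K\psi$ of depth $j$. Then substitute numerals for the free number variables and $\alpha_0$-terms for the free class variables. The result is called an \emph{$\bar\alpha$-instance} of $\phi$.

The \emph{size} of a derivation is its number of lines plus the greatest depth of a line.
\end{definition}

\begin{definition}\label{Udef}
Let $(U_\beta)_{\beta\in\N}$ be the smallest family of sets of stratified sentences satisfying the following.
\begin{enumerate}
\item[(U1)] Suppose $\phi$ has no free set variables and has a derivation in $R$ of size $N$. If $\bar\alpha=(\alpha_0,\ldots,\alpha_N)$ is a chain of levels $\prec\beta$, then every $\bar\alpha$-instance of $\phi$ is in $U_\beta$.
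\item[(U2)] Suppose $f\in F_\xi$ has its domain and range $\prec\beta$, and $\phi$ is closed, with $\rk(\phi)\leq\xi$ and $\Lev(\phi)\subseteq\dom(f)$. Then $\forall\bar x(f(\phi)\leftrightarrow\phi)\in U_\beta$, for any list $\bar x$ including the free variables of $\phi$.
\item[(U3)] If $\gamma\prec\beta$ and $\phi\in U_\gamma$, then $K^\gamma\phi\in U_\beta$.
\item[(U4)] $U_\beta$ is closed under modus ponens.
\end{enumerate}
\end{definition}

\begin{definition}
We define the \emph{truth} of a closed stratified formula, under an assignment of subsets of $\N$ to the set variables, by recursion on rank. The arithmetical symbols, $\in$ and the connectives have their usual meaning. Number quantifiers range over the numerals, and set quantifiers range over all subsets of $\N$. Further:
\begin{enumerate}
\item $K^\beta\phi$ is true if and only if $\phi\in U_\beta$.
\item $\exists^\gamma\Theta\phi$ is true if and only if $\phi(\Theta|\psi)$ is true for some $\gamma$-term $\psi$.
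\end{enumerate}
The recursion is legitimate by \eqref{rankdrop}.
\end{definition}

\begin{lemma}\label{transfer}
(Compare Carlson's collapse theorem, as presented in \cite{srt})
\begin{enumerate}
\item The relation $\phi\in U_\beta$ is r.e.
\item If $f\in F_0$ and $\Lev(\phi)\cup\{\beta\}\subseteq\dom(f)$, then $\phi\in U_\beta$ if and only if $f(\phi)\in U_{f(\beta)}$.
\item If $\Lev(\phi)\prec\alpha\lhd\beta$, then $\phi\in U_\alpha$ if and only if $\phi\in U_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Membership of $\phi$ in $U_\beta$ is witnessed by a finite tree of applications of (U1)--(U4). Such a tree depends on the scaffold only through the truth of finitely many facts. This gives (1).

For (2), take such a tree, and let $C$ be the set of levels other than $\beta$ mentioned in it. By transitivity, $C\prec\beta$. We have $\Lev(\phi)\subseteq C$, and the only facts used that mention $\beta$ are of the form $\gamma\prec\beta$. Let $\Delta$ be the set of the other facts used, and take $g$ as in (S4). Apply $g$ throughout the tree, and replace $\beta$ by $f(\beta)$. Each application of (U1)--(U4) becomes another one; for (U2), note that $g(p(\psi))$ is $(gpg^{-1})(g(\psi))$. The new tree witnesses $g(\phi)\in U_{f(\beta)}$, and $g(\phi)$ is $f(\phi)$. For the converse use $f^{-1}$.

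Part (3) follows from (2) and (S5).
\end{proof}

\begin{lemma}\label{symmetry}
(The Symmetry Lemma) Suppose $f\in F_\xi$ and $\phi$ is closed, with $\rk(\phi)\leq\xi$ and $\Lev(\phi)\subseteq\dom(f)$. Then $\phi$ and $f(\phi)$ are true under the same assignments.
\end{lemma}

\begin{proof}
By induction on $\rk(\phi)$, for all $f$ and $\xi$. If $\phi$ is $K^\beta\psi$, use Lemma \ref{transfer} part 2. The only other nontrivial case is when $\phi$ is $\exists^\gamma\Theta\phi_0$. Suppose $\phi_0(\Theta|\psi)$ is true, where $\psi$ is a $\gamma$-term, and let $\eta$ be the rank of this formula. By \eqref{rankdrop}, $\eta<\xi$. By (S3), $f$ extends to some $g\in F_\eta$ defined on $\Lev(\psi)$. Since $g$ preserves $\prec$, $g(\psi)$ is an $f(\gamma)$-term. By induction, $f(\phi_0)(\Theta|g(\psi))$ is true, so $f(\phi)$ is true. For the converse use $f^{-1}$.
\end{proof}

\begin{lemma}\label{derivations}
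Suppose $\bar\alpha=(\alpha_0,\ldots,\alpha_N)$ is a chain and every member of every $U_{\alpha_i}$ is true. If $\phi$ has a derivation in $R$ of size at most $N$, then every $\bar\alpha$-instance of $\phi$ is true under every assignment.
\end{lemma}

\begin{proof}
We use induction on the number of lines, and write $\psi'$ for the part of a given instance that corresponds to a subformula $\psi$. By Lemma \ref{transfer} part 3:
\begin{quote}
($*$) If $\psi$ has no free set variables, then whether $\psi'\in U_{\alpha_j}$ does not depend on $j$, as long as $j\leq N$ exceeds the depth of $\psi$.
\end{quote}

\case1 $\phi$ is one of (L1)--(L3), comes from $\Gamma$, is an instance of Set Comprehension, or follows by modus ponens or the $\exists$-rule. These are verified as in ordinary many-sorted logic. The attaching of levels commutes with substitution for variables. Free class variables and class quantifiers both range over the $\alpha_0$-terms. Substitution of number terms inside $K$ is harmless, since closed terms with the same value are identified.

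\case2 $\phi$ is one of (L4). The first schema holds by (U4) and ($*$). The second holds because the members of each $U_{\alpha_j}$ are true. An instance of the third has the form $K^{\alpha_j}\psi'\rightarrow K^{\alpha_{j+1}}K^{\alpha_j}\psi'$, and holds by (U3).

\case3 $\phi$ is $K\psi$, obtained by necessitation. Then $\psi$ has a derivation of size less than $N$, so $\psi'\in U_{\alpha_N}$ by (U1). Apply ($*$).

\case4 $\phi$ is an instance of \eqref{smt}. Use Lemma \ref{transfer} part 1.

\case5 $\phi$ is an instance of Class Comprehension. We must verify a sentence
\[\exists^{\alpha_0}\Theta\,K^{\alpha_j}\forall\bar x(\Theta(\bar x)\leftrightarrow\psi').\]
Here $j\geq1$, $\psi'$ is closed and has order at most that of $\Theta$, and
\[\Lev(\psi')\subseteq P\cup\{\alpha_0,\ldots,\alpha_{j-1}\},\]
where $P\prec\alpha_0$ is the finite set of levels in the terms substituted for free class variables. Let $\xi=\rk(\psi')$. Since $\alpha_0\lhd\alpha_j$, (S5) and (S2) give $\id_P\cup\{(\alpha_j,\alpha_0)\}\in F_{\xi+1}$. By (S3), this map extends to some $g\in F_\xi$ defined on $\alpha_0,\ldots,\alpha_{j-1}$. Let $f\in F_\xi$ be the restriction of $g$ to $P\cup\{\alpha_0,\ldots,\alpha_{j-1}\}$. Since $g$ preserves $\prec$, the range of $f$ is $\prec\alpha_0$. Thus $f(\psi')$ is an $\alpha_0$-term for $\Theta$, and $\forall\bar x(f(\psi')\leftrightarrow\psi')\in U_{\alpha_j}$ by (U2).
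\end{proof}

\begin{theorem}\label{soundness}
(The Soundness Theorem) Every member of every $U_\beta$ is true. If $\bar\alpha$ is an infinite chain, then every $\bar\alpha$-instance of every theorem of $R$ is true under every assignment.
\end{theorem}

\begin{proof}
The first statement is proved by $\prec$-induction on $\beta$. The sentences given by (U1) are true by Lemma \ref{derivations} and the induction hypothesis. Those given by (U2) are true by Lemma \ref{symmetry}, those given by (U3) are true by definition, and (U4) preserves truth. The second statement now follows from Lemma \ref{derivations}.
\end{proof}

\section{Guards}

We now interpret $T$ in $R$. This section is purely syntactic. To each property variable $X$ we associate its own set variable $x$, and we say that $x$ \emph{belongs to} an $\L_2$-formula if $X$ is free in it.

\begin{definition}\label{translation}
A \emph{guard} is an $\L_R$-formula with no free number variables.

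The \emph{height} $r(\phi)$ of an $\L_2$-formula is $0$ if $\phi$ is atomic. It is unchanged by $\neg$, $K$ and number quantifiers, $\rightarrow$ takes the maximum, and $r(\exists X\phi)=r(\phi)+2$.

For each $\L_2$-formula $\phi$ and guard $\theta$, the $\L_R$-formula $\phi^\theta$ is defined as follows.
\begin{enumerate}
\item $(s=t)^\theta$ is $s=t$, and $X(t)^\theta$ is $t\in x$.
\item The translation commutes with $\neg$, $\rightarrow$ and number quantifiers.
\item $(K\phi)^\theta$ is $\Box(\theta\rightarrow\phi^\theta)$.
\item $(\exists X\phi)^\theta$ is
\[
\exists\Xi\,\exists x\Big(\Box\big(\theta\rightarrow\exists x\,\Xi(\bar w,x)\big)\;\wedge\;\Xi(\bar w,x)\;\wedge\;\phi^{\theta\wedge\Xi(\bar w,x)}\Big).
\]
Here the bound variable $X$ is chosen so that $x$ is not free in $\theta$, the list $\bar w$ consists of the variables belonging to $\exists X\phi$ in order of first occurrence, and $\Xi$ is a new class variable of order $r(\phi)+1$.
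\end{enumerate}
\end{definition}

The guard occurs in $\phi^\theta$ only inside $K$. So by induction, \emph{whatever the order of $\theta$}, we have $\ord(\phi^\theta)\leq r(\phi)$, and every free set variable of $\phi^\theta$ belongs to $\phi$. The translation also commutes with substitution for number variables.

\begin{definition}
For guards $\theta_1,\theta_2$ and a list $\bar v$ of distinct set variables, $\theta_1\approx_{k,\bar v}\theta_2$ is the $K$-formula
\[K\forall\Lambda\Big(\Box(\theta_1\rightarrow\Lambda(\bar v))\leftrightarrow\Box(\theta_2\rightarrow\Lambda(\bar v))\Big),\]
where $\Lambda$ is a new class variable of order $k$.
\end{definition}

Suppose $\chi$ has order at most $k$ and its free set variables are among $\bar v$. It may have other free variables. By Class Comprehension, $R$ proves
\begin{equation}\label{agree}
\theta_1\approx_{k,\bar v}\theta_2\;\rightarrow\;\big(\Box(\theta_1\rightarrow\chi)\leftrightarrow\Box(\theta_2\rightarrow\chi)\big).
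\end{equation}

\begin{lemma}\label{invariance}
(The Invariance Lemma) If $r(\phi)\leq k$ and $\bar v$ includes the variables belonging to $\phi$, then
\[R\vdash\theta_1\approx_{k,\bar v}\theta_2\rightarrow(\phi^{\theta_1}\leftrightarrow\phi^{\theta_2}).\]
\end{lemma}

\begin{proof}
By induction on $\phi$, for all $\theta_1,\theta_2,k,\bar v$. We argue in $R$, assuming $\theta_1\approx_{k,\bar v}\theta_2$. There are two nontrivial cases.

\case1 $\phi$ is $K\psi$. By induction and Stability, $\Box(\psi^{\theta_1}\leftrightarrow\psi^{\theta_2})$. So the following are equivalent.
\begin{align*}
&\Box(\theta_2\rightarrow\psi^{\theta_2})\\
&\Box(\theta_2\rightarrow\psi^{\theta_1})\\
&\Box(\theta_1\rightarrow\psi^{\theta_1}). &&\mbox{(By \eqref{agree}, since $\ord(\psi^{\theta_1})\leq k$)}
\end{align*}

\case2 $\phi$ is $\exists X\psi$, where $x$ is not in $\bar v$ and not free in $\theta_1$ or $\theta_2$. We show that the same $\Xi$ and $x$ serve as witnesses for both guards. Write $\Xi$ for $\Xi(\bar w,x)$. Its order is $r(\psi)+1\leq k$, so $\Box(\theta_1\rightarrow\exists x\,\Xi)$ and $\Box(\theta_2\rightarrow\exists x\,\Xi)$ are equivalent by \eqref{agree}. For $\Lambda$ of order $r(\psi)$, the formula $\Box(\theta_i\wedge\Xi\rightarrow\Lambda(\bar w,x))$ is equivalent to
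\[\Box\big(\theta_i\rightarrow\forall x(\Xi\rightarrow\Lambda(\bar w,x))\big),\]
and by \eqref{agree} this holds for $i=1$ if and only if it holds for $i=2$. By Stability,
\[\theta_1\wedge\Xi\;\approx_{r(\psi),\bar wx}\;\theta_2\wedge\Xi.\]
By induction, $\psi^{\theta_1\wedge\Xi}\leftrightarrow\psi^{\theta_2\wedge\Xi}$.
\end{proof}

\begin{corollary}\label{irrelevant}
If $X$ is not free in $\phi$, then $R\vdash\Box(\exists x\theta_1\leftrightarrow\exists x\theta_2)\rightarrow(\phi^{\theta_1}\leftrightarrow\phi^{\theta_2})$. In particular, $R\vdash\phi^\theta\leftrightarrow\phi^{\exists x\theta}$.
\end{corollary}

\begin{proof}
Let $\bar v$ list the variables belonging to $\phi$. Since $x$ is not among them, $\Box(\theta_i\rightarrow\Lambda(\bar v))$ is equivalent to $\Box(\exists x\theta_i\rightarrow\Lambda(\bar v))$. By Stability, the hypothesis implies $\theta_1\approx_{r(\phi),\bar v}\theta_2$.
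\end{proof}

The next lemma is where impredicativity is recovered. In it, $\theta$ may describe $x$ by a formula of arbitrarily high order, whereas the translation of $\exists X\phi$ admits only descriptions of order $r(\phi)+1$.

\begin{lemma}\label{reducibility}
(The Reducibility Lemma) For every $\phi$ and every guard $\theta$, $R\vdash\theta\rightarrow\phi^\theta\rightarrow(\exists X\phi)^\theta$.
\end{lemma}

\begin{proof}
Let $k=r(\phi)$, let $\bar w$ list the variables belonging to $\exists X\phi$, and let $\theta_0$ be $\exists x\theta$. With $\Lambda$ of order $k$, let $H$ be the formula
\[\forall\Lambda\big(\Box(\theta\rightarrow\Lambda(\bar w,x))\rightarrow\Lambda(\bar w,x)\big).\]
It has order $k+1$, and its free set variables are $\bar w,x$. We argue in $R$. By Class Comprehension, take $\Xi$ of order $k+1$ with $\Box(\Xi(\bar w,x)\leftrightarrow H)$. From now on we suppress the arguments $\bar w,x$.

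Since $\Box(\theta\rightarrow\Lambda)$ implies $\theta\rightarrow\Lambda$, the formula $\theta\rightarrow H$ is a theorem. Hence $\Box(\theta\rightarrow\Xi)$, and therefore
\begin{equation}\label{hull}
\Box(\theta_0\rightarrow\exists x\,\Xi)\qquad\mbox{and}\qquad\Box(\theta\rightarrow\theta_0\wedge\Xi).
\end{equation}
By the second of these, $\Box(\theta_0\wedge\Xi\rightarrow\Lambda)$ implies $\Box(\theta\rightarrow\Lambda)$. Conversely, for $\Lambda$ of order $k$, $\Box(\theta\rightarrow\Lambda)$ implies $H\rightarrow\Lambda$. By Stability it implies $\Box(H\rightarrow\Lambda)$, and so $\Box(\theta_0\wedge\Xi\rightarrow\Lambda)$. Our only standing assumption is the $K$-formula defining $\Xi$, so Stability yields
\[\theta\;\approx_{k,\bar wx}\;\theta_0\wedge\Xi.\]

Now assume $\theta$ and $\phi^\theta$. Then $\Xi$ holds by \eqref{hull}, and $\phi^{\theta_0\wedge\Xi}$ holds by Lemma \ref{invariance}. Together with the first formula in \eqref{hull}, this gives $(\exists X\phi)^{\theta_0}$. By Corollary \ref{irrelevant}, $(\exists X\phi)^\theta$.
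\end{proof}

\begin{lemma}\label{classical}
If $\phi$ is $K$-free, then $R\vdash\phi^\theta\leftrightarrow\phi^\circ$ for every guard $\theta$.
\end{lemma}

\begin{proof}
By induction. To pass from $\exists x\psi^\circ$ to $(\exists X\psi)^\theta$, take $\Xi$ with $\Box(\Xi(\bar w,x)\leftrightarrow0=0)$.
\end{proof}

\begin{theorem}\label{interpretation}
(The Interpretation Theorem) If $T\vdash\phi$, then $R\vdash\theta\rightarrow\phi^\theta$ for every guard $\theta$.
\end{theorem}

\begin{proof}
By Lemma \ref{substitution}, we may use induction on derivations in $T^-$. Tautologies, modus ponens, (L3), and the axiom and rule for number quantifiers are immediate, because guards have no free number variables. The translations of (L4) and necessitation follow from the same principles for $\Box$. The axiom $\psi\rightarrow\exists X\psi$ is Lemma \ref{reducibility}, and the members of $\Gamma$ are covered by Lemma \ref{classical}. Three cases remain.

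\case1 $\phi$ is $\exists X\psi\rightarrow\chi$, inferred from $\psi\rightarrow\chi$, where $X$ is not free in $\chi$. By Corollary \ref{irrelevant} we may replace $\theta$ by $\exists x\theta$, and so assume that $x$ is not free in $\theta$. Assume $\theta$, let $\Xi$ and $x$ witness $(\exists X\psi)^\theta$, and let $\theta'$ be $\theta\wedge\Xi(\bar w,x)$. Then $\theta'$ and $\psi^{\theta'}$ hold, so $\chi^{\theta'}$ holds by induction. From $\Box(\theta\rightarrow\exists x\,\Xi(\bar w,x))$ we get $\Box(\exists x\theta'\leftrightarrow\theta)$. By Corollary \ref{irrelevant} we obtain $\chi^\theta$, in which neither $\Xi$ nor $x$ is free.

\case2 $\phi$ is $\exists X\lambda$, where $\lambda$ is $K\forall n(X(n)\leftrightarrow\psi)$ and $X$ is not free in $\psi$. We may assume that $x$ is not free in $\theta$. Let $\bar v$ list the free set variables of $\theta$ and $\psi^\theta$. By Class Comprehension, take $\Theta$ of sufficiently high order with
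\[\Box\big(\Theta(\bar v,x)\leftrightarrow\theta\wedge\forall n(n\in x\leftrightarrow\psi^\theta)\big),\]
and let $\theta'$ be the guard $\Theta(\bar v,x)$. By Set Comprehension and necessitation, $\Box(\exists x\theta'\leftrightarrow\theta)$. By Corollary \ref{irrelevant} and Stability, $\Box\forall n(\psi^{\theta'}\leftrightarrow\psi^\theta)$. Therefore
\[\Box\big(\theta'\rightarrow\forall n(n\in x\leftrightarrow\psi^{\theta'})\big),\]
which is $\lambda^{\theta'}$. Now assume $\theta$, and choose $x$ so that $\theta'$ holds. Lemma \ref{reducibility} gives $(\exists X\lambda)^{\theta'}$, and Corollary \ref{irrelevant} gives $(\exists X\lambda)^\theta$.

\case3 $\phi$ is Mechanicalness. Without its initial quantifier, it translates to
\[\exists e\forall n\big(\Box(\theta\rightarrow n\in x)\leftrightarrow n\in W_e\big),\]
which is an axiom of $R$ for every $\theta$. The quantifier $\forall X$ is restored by propositional logic and Case 1.
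\end{proof}

\section{The Consistency Result}

We can now prove the first finding from the introduction. Recall that $T$ depends on an arbitrary r.e.\ set $\Gamma$ of truths.

\begin{theorem}\label{main}
There is a countable $\omega$-structure $\M$ with the following properties.
\begin{enumerate}
\item $\M\models T$. In particular, everything known in $\M$ is true in $\M$, and $\M$ knows Comprehension, its own truthfulness, and Mechanicalness.
\item $\M$ is a machine.
\item A $K$-free $\L_2$-sentence holds in $\M$ if and only if it is true in full second-order arithmetic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bar\alpha$ be the chain $(0,2,4,\ldots)$ from (S6). A \emph{situation} consists of a guard $\theta$, a choice of $\alpha_0$-terms for its free class variables, and an assignment to the set variables, such that the resulting $\bar\alpha$-instance of $\theta$ is true. An $\L_2$-formula $\phi$ without free number variables \emph{holds} in the situation if the resulting $\bar\alpha$-instance of $\phi^\theta$ is true. By Theorems \ref{soundness} and \ref{interpretation}, every theorem of $T$ without free number variables holds in every situation. We will pass through a sequence of situations, adding one witness at a time.

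Let $X_0,X_1,\ldots$ be the property variables. List the formulas of the form $\exists Y\phi$ without free number variables as $\chi_0,\chi_1,\ldots$, allowing repetitions, so that the free variables of $\chi_k$ are among $X_0,\ldots,X_{k-1}$. We define situations $\sigma_k$ whose guards $\theta_k$ have their free set variables among $x_0,\ldots,x_{k-1}$.

Let $\theta_0$ be $0=0$, with any assignment. Given $\sigma_k$, write $\chi_k$ as $\exists X_k\phi$. If $\chi_k$ does not hold in $\sigma_k$, let $\sigma_{k+1}=\sigma_k$. If it does, then clause 4 of Definition \ref{translation} supplies an $\alpha_0$-term for a new class variable $\Xi$ and a value for $x_k$. These give a situation $\sigma_{k+1}$, with guard $\theta_k\wedge\Xi(\bar w,x_k)$, in which $\phi$ holds. The same clause makes $\Box(\theta_k\rightarrow\exists x_k\Xi(\bar w,x_k))$ true. So by Corollary \ref{irrelevant} and Theorem \ref{soundness}, a formula in which $X_k$ is not free holds in $\sigma_{k+1}$ if and only if it holds in $\sigma_k$.

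Thus a formula whose free variables are among $X_0,\ldots,X_{k-1}$ holds in all or none of $\sigma_k,\sigma_{k+1},\ldots$. In the first case we say it \emph{holds eventually}. Regard the $X_k$ as constants and let $D=\{X_0,X_1,\ldots\}$. Let $X_k^\M$ be the value of $x_k$ in $\sigma_{k+1}$, and let
\[\K=\{\phi\,:\,\mbox{$K\phi$ holds eventually}\}.\]

\claim1 $\M\models\phi$ if and only if $\phi$ holds eventually.

\medskip
We use induction on the number of logical symbols in $\phi$. Atomic formulas and $K$-formulas are handled by the definition of $\M$. The translation commutes with connectives, number quantifiers and the substitution of numerals. If $\exists Y\psi$ holds eventually, then it is some $\chi_k$ and holds in $\sigma_k$, so $\psi(Y|X_k)$ holds eventually. Conversely, each $\psi(Y|X_k)\rightarrow\exists Y\psi$ is a theorem of $T$, so it holds eventually. This proves the claim.

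\medskip
Theorems of $T$ remain theorems when numerals and property variables are substituted for their free variables, so Claim 1 gives (1). Together with Lemma \ref{classical} and Theorem \ref{soundness}, it also gives (3).

For (2), fix $k$, and let $\phi$ have its constants among $X_0,\ldots,X_{k-1}$. Then $\phi\in\K$ if and only if the instance of $\Box(\theta_k\rightarrow\phi^{\theta_k})$ given by $\sigma_k$ is true. This instance has the form $K^\beta\psi$. Since $\sigma_k$ involves only finitely many terms, $\beta$ and $\psi$ are computable from $\phi$. Apply Lemma \ref{transfer} part 1.
\end{proof}

The theorem is close to two inconsistent statements. The quantifier $\exists e$ in Mechanicalness cannot be followed by $K$, by Reinhardt's theorem \cite{reinhardt85}. Nor can we add that every extension is completely knowable under some description, that is, $\forall X\exists Y\forall n(X(n)\leftrightarrow KY(n))$. With Mechanicalness, this would make every set r.e.

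\section{Knowledge and Truth}

We turn to the second finding. Call $\Phi(X,n)$ \emph{positive} if every free occurrence of $X$ in it lies within an even number of negations and antecedents. Occurrences inside $K$ are allowed.

\begin{lemma}\label{fixedpoint}
If $\Phi(X,n)$ is positive, there is an $\L_2$-formula $\mu(n)$ such that $T\vdash\mu(n)\leftrightarrow\Phi(\mu,n)$.
\end{lemma}

\begin{proof}
By induction on $\Phi$, using Stability, $T$ proves the monotonicity statement
\[K\forall m(X(m)\rightarrow Y(m))\rightarrow\Phi(X,n)\rightarrow\Phi(Y,n).\]
By Lemma \ref{substitution} we may substitute formulas for $X$ and $Y$. Let $C(X)$ be $K\forall m(\Phi(X,m)\rightarrow X(m))$, and let $\mu(n)$ be $\forall X(C(X)\rightarrow X(n))$. By Stability, $C(X)$ implies $K\forall m(\mu(m)\rightarrow X(m))$. So $C(X)$ and $\Phi(\mu,n)$ imply $\Phi(X,n)$, and hence $X(n)$. Thus $T\vdash\Phi(\mu,n)\rightarrow\mu(n)$. By necessitation and monotonicity, $T\vdash C(\Phi(\mu,\cdot))$, and so $T\vdash\mu(n)\rightarrow\Phi(\mu,n)$.
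\end{proof}

Let $\L_\Tr$ be the first-order language with $0,S,+,\cdot$, the connective $K$, and a unary predicate $\Tr$. We identify its sentences with their codes. Let $\Phi(X,y)$ say that $y$ is an $\L_\Tr$-sentence and that one of the following holds.
\begin{itemize}
\item $y$ is a true equation, or the negation of a false one.
\item $y$ is $\Tr(t)$, the value of $t$ is $a$, and $X(a)$.
\item $y$ is $\neg\Tr(t)$, and the value $a$ of $t$ either is not a sentence or satisfies $X(\neg a)$.
\item $y$ is $\neg\neg a$, and $X(a)$.
\item $y$ is $a\rightarrow b$, and $X(\neg a)$ or $X(b)$; or $y$ is $\neg(a\rightarrow b)$, and $X(a)$ and $X(\neg b)$.
\item $y$ is $\exists n\,a(n)$, and $X(a(\overline m))$ for some $m$; or $y$ is $\neg\exists n\,a(n)$, and $X(\neg a(\overline m))$ for all $m$.
\item $y$ is $Ka$, and $KX(a)$; or $y$ is $\neg Ka$, and $\neg K\neg X(\neg a)$.
\end{itemize}
These are the Kripke--Feferman clauses for type-free truth \cite{kripke,feferman}, together with clauses for $K$ (compare \cite{stern}).

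\begin{corollary}\label{truth}
There is an $\L_2$-formula $\Tr(y)$ such that $T$ proves, and the machine of Theorem \ref{main} therefore knows, each of the following sentences.
\begin{enumerate}
\item $\forall y(\Tr(y)\leftrightarrow\Phi(\Tr,y))$.
\item For all sentences $y$ not containing the predicate $\Tr$, $\Tr(\neg y)\leftrightarrow\neg\Tr(y)$.
\item $\forall y(K\Tr(y)\rightarrow\Tr(y))$.
\item $\exists e\forall y(K\Tr(y)\leftrightarrow y\in W_e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Phi$ is positive, Lemma \ref{fixedpoint} gives (1). Part (3) comes from (L4), and (4) is an instance of \eqref{smt}.

For (2), let $G(k)$ be its restriction to sentences with at most $k$ logical symbols. We prove $KG(k)$ by induction on $k$ inside $T$. The sentence $G(0)$ is a theorem, so by Stability it suffices to derive $G(k+1)$ from $KG(k)$. The cases of $\neg$, $\rightarrow$ and $\exists$ follow from $G(k)$ and (1). Suppose $y$ is $Ka$. That $a$ is a $\Tr$-free sentence with at most $k$ logical symbols is expressed by an equation, and by (L3) a true equation is known. Hence $K(\Tr(\neg a)\leftrightarrow\neg\Tr(a))$. By (1), the formulas
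\[\Tr(\neg Ka),\qquad\neg K\neg\Tr(\neg a),\qquad\neg K\Tr(a),\qquad\neg\Tr(Ka)\]
are then equivalent.
\end{proof}

By (1) and (2), $\Tr$ obeys Tarski's compositional clauses on the sentences of Epistemic Arithmetic, and it commutes with $K$. So on those sentences, (3) and (4) say that everything the machine knows is true and that one program enumerates all of it. Carlson's theorem is sometimes quoted in this form, for a language with a typed truth predicate \cite{koellner1,cheng}. The theory he treats, as presented in \cite{fast}, has only the schema \eqref{smt}. Corollary \ref{truth} proves the typed form directly, along with the type-free one.

We end with three questions that our argument leaves open. First, does Theorem \ref{main} extend to intensional properties \emph{of properties}, and so to the type theories and set theories of \cite{myhill,scedrov}? Lemma \ref{reducibility} depends on the extension of a property being an ordinary set, and we do not see how to do without this. Second, our machine knows an r.e.\ extension of $T$. Is there one whose known sentences without constants are exactly the theorems of $T$? Third, Theorem \ref{scaffold} uses the cardinal $\beth_{\omega^2}$. When $\Gamma$ is just the set of basic axioms required in Definition \ref{Tdef}, is $T$ conservative over classical second-order arithmetic?

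\end{document}
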